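\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Ricci curvature and contractible 4-manifolds]{Contractible 4-Manifolds with Nonnegative Ricci Curvature and Small Diameter Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

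\begin{document}

\begin{abstract}
We show that a complete contractible 4-manifold with nonnegative Ricci curvature is homeomorphic to $\R^4$ if its distance spheres have small diameter, relative to their radius, along some sequence of radii. No lower volume bound and no tameness are assumed. In particular, the result covers linear volume growth. In this collapsed regime the available cuts are not known to carry positive scalar curvature. We prove instead that outermost cuts have a spectral gap, and that a cohomology class on a cut which is not dual to spheres persists through the surrounding neck. This makes the fundamental groups of suitable cuts solvable in the exterior, and contractibility then makes them trivial there.
\end{abstract}
\maketitle

\section{Introduction}

By Freedman's theorem, an open contractible 4-manifold is homeomorphic to $\R^4$ exactly when it is simply connected at infinity \cite{Fr}. It is natural to ask whether a complete metric with $\Ric\ge0$ always forces this property. The three-dimensional analogue holds by work of Schoen--Yau and Liu \cite{SY,Liu}. In dimension four, An and Yoon \cite{AY} recently proved it under Euclidean volume growth, as conjectured by Semola. We prove it at the opposite extreme, where the manifold collapses to a half-line at some large scales.

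\begin{condition}[Geometric hypotheses]\label{cond}
$(M,g)$ is a complete contractible smooth Riemannian 4-manifold without boundary, and $\Ric_g\ge0$. We fix $p\in M$ and a ray $\gamma$ from $p$, and put
\[
 \delta(r)=r^{-1}\diam\{x:d(p,x)=r\},
\]
where the diameter is measured in $M$.
\end{condition}

\begin{theorem}\label{main}
There is a universal $\delta_0>0$ such that, under Condition~\ref{cond},
\[
 \liminf_{r\to\infty}\delta(r)<\delta_0\quad\Longrightarrow\quad M\cong_{\rm top}\R^4 .
\]
\end{theorem}

Nothing is assumed between the radii at which $\delta$ is small.

\begin{corollary}\label{cor}
Under Condition~\ref{cond}, $M$ is homeomorphic to $\R^4$ if one of its asymptotic cones is $([0,\infty),0)$. This is the case if $\Vol B_r(p)=O(r)$.
\end{corollary}

Theorem~\ref{main} comes from a statement about a single scale. A \emph{cut} is a connected compact smooth domain $K$ with connected boundary $Y_K$. We write $E_K=M\setminus\intt K$.

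\begin{theorem}[Solvable cuts]\label{cuts}
There are universal constants $\delta_0>0$ and $\ell_0$ with the following property. Under Condition~\ref{cond}, if $\delta(r)<\delta_0$, there is a cut $K$ with $\overline B_r(p)\subset\intt K$ such that:
\begin{enumerate}
\item $Y_K\subset B_{r/100}(\gamma(s))$ for some $s\in(r,2r)$;
\item $H_1(E_K;\Z)=0$;
\item the image of $\pi_1(Y_K)$ in $\pi_1(M\setminus\overline B_r(p))$ is solvable, of derived length at most $\ell_0$.
\end{enumerate}
\end{theorem}

The Margulis lemma gives (3) only up to finite index, and this loss matters. Freedman's contractible manifold bounded by the Poincar\'e sphere has smoothable interior \cite{Qu}, and the fundamental group of its end is finite and perfect. To rule out such an end by Rokhlin's theorem, one needs a \emph{smooth} cross-section of controlled topology. Small diameter growth does not make the end tame: Menguy \cite{Me} constructed examples with positive Ricci curvature, bounded diameter growth and infinite topological type.

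Chodosh, M\'aximo and Mukherjee \cite{CMM} obtained such cross-sections for tame manifolds from uniformly positive scalar curvature. An and Yoon obtained them from a Green potential, using the finiteness results of \cite{CMS}. In both cases the cross-section admits positive scalar curvature. Here there may be no Green function, and the local geometry may be that of a flat $T^3\times\R$. In the Ricci-flat case, the results of Ozuch \cite{Oz} and Li--Zhang \cite{LZ} give an isometric classification with no growth assumption, but they depend on the Einstein equation.

We take from \cite{AY} the use of outermost cuts, the capture argument for three-convex hulls, and the combination of the theorems of Gerstenhaber--Rothaus, Rokhlin and Stallings. The replacement for positive scalar curvature is new. It consists of a spectral gap for cuts that needs no lower volume bound (Proposition~\ref{gap}) and a persistence theorem for their cohomology (Theorem~\ref{persist}). The first adapts the two-sided Reilly argument of Choi and Wang \cite{CW}. The second combines Stern's inequality \cite{St} with an $L^1$ Reilly formula. Lemma~\ref{push} is a local form of Sormani's argument for loops to infinity \cite{So2}.

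We do not settle the question for all metrics with $\Ric\ge0$. Our method gives nothing when $\liminf\delta(r)\ge\delta_0$, and it says nothing about the diffeomorphism type.

Sections~\ref{sec:cuts}--\ref{sec:sph} construct the cuts and determine their homology. Section~\ref{sec:solv} proves Theorem~\ref{cuts}, and Section~\ref{sec:rec} deduces Theorem~\ref{main}. The longer proofs are in the appendices.

\section{Preliminaries}

Homology has integer coefficients unless stated otherwise. Domains are compact and smooth, $\nu$ is the outward unit normal, $A=\nabla\nu$ and $H=\operatorname{tr}A$.

\subsection{Homology of cuts}
Let $K\subset K'$ be cuts, and let $W=K'\cap E_K$; we allow $K=K'$. Since $M$ is acyclic, Mayer--Vietoris and Alexander duality give natural isomorphisms
\begin{equation}\label{MV}
 H_k(W)\cong H_k(K')\oplus H_k(E_K)\quad(k\ge1),\qquad H_1(E_K)\cong H^2(K).
\end{equation}
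In particular, loops outside a sufficiently large compact set are null-homologous in $E_K$. Moreover, if $H_1(E_K)=0$, then
\begin{equation}\label{acyc}
 H_2(K)=0,\qquad H_1(Y_K)\cong H_1(K)\ \text{ is torsion-free}.
\end{equation}

\subsection{Necks}\label{necks}
Theorem~\ref{cuts} is proved by contradiction. We therefore fix a sequence of manifolds satisfying Condition~\ref{cond}, and radii $r$ with $\delta(r)\to0$. We rescale so that $r\to\infty$ and $r\delta(r)\to0$. We suppress the index, pass to subsequences freely, and make all assertions for sufficiently late terms. The letters $c,C$ denote positive constants independent of the term. Put
\[
 \tau=d(p,\cdot)-r,\qquad x_s=\gamma(r+s),\qquad \cN=\{0<\tau<50\}.
\]

By the splitting theorem \cite{CC96}, $(M,x_0)$ converges to a product $\R\times Z$. The sphere $\{\tau=0\}$ converges to a point which separates the limit, so $Z$ is a point. Hence the level sets of $\tau$ in $\cN$ have diameter $o(1)$. By \cite{CC97} there is a normalizing constant $v$, depending on the term, with
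\[
 \Vol\{s<\tau<s'\}=(s'-s+o(1))v\qquad(0\le s<s'\le50).
\]
By \cite{CC96} and \cite[Lemma 3.34]{CN}, there is a harmonic function $t$ near $\overline\cN$ with
\begin{equation}\label{t}
 |t-\tau|=o(1),\qquad |\nabla t|\le1+o(1),\qquad \int_\cN\bigl||\nabla t|^2-1\bigr|=o(v).
\end{equation}
We use freely the Poincar\'e, Sobolev and mean value inequalities on balls, which hold with universal constants when $\Ric\ge0$ \cite{SC}.

\subsection{Weighted mean curvature}
Fix a smooth nondecreasing $\psi$ which is constant on $(-\infty,1]$ and satisfies $\psi(s)=s$ for $s\ge2$. Let $\eta\to0$ be a positive sequence, which will be chosen to decay slowly. On $\cN$ put
\[
 \varphi=\eta\,\psi(t),\qquad h_a=\eta-\eta^2(\psi(t)-a)\qquad(4\le a\le46),
\]
and extend these functions as constants to $\{\tau\le0\}$. On $\{\tau<50\}$ we have
\[
 \tfrac12\eta\le h_a\le2\eta,\qquad |\nabla h_a|\le C\eta^2,\qquad |\nabla\varphi|+|\Delta\varphi|\le C\eta,
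\]
and $\Delta\varphi=0$ where $t>2$. Write $H_\varphi=H+\partial_\nu\varphi$. For $q=e^{2\varphi/3}g$, extended to a complete metric on $M$, the mean curvature is $H_q=e^{-\varphi/3}H_\varphi$.

\subsection{Results used}\label{quoted}
A function is \emph{strictly three-convex} if its $q$-Hessian has positive trace on every three-plane. A compact set $S$ satisfies the \emph{maximum principle off $K$} if no such function, defined near a point of $S\setminus K$, has a local maximum on $S$ at that point.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{KW} \cite[Theorem 1]{KW} There are $\varepsilon_0,C_0>0$ such that, in any complete 4-manifold with $\Ric\ge0$, the image of $\pi_1(B_{\varepsilon_0}(x))$ in $\pi_1(B_1(x))$ has a normal nilpotent subgroup of class at most $4$ and index at most $C_0$. We set $\ell_0=4+C_0$.
\item\label{Ei} \cite[Theorem 5.1]{Ei}, \cite[Theorem 5.5]{AY} Let $D_-\subset\intt D_+$ be domains in a complete oriented 4-manifold. Let $k>0$ be smooth, with $H_q<k$ on $\partial D_-$ and $H_q>k$ on $\partial D_+$. Then some domain between them has $H_q=k$ and contains every domain $D$ with $D_-\subset D\subset\intt D_+$ and $H_q\le k$.
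\item\label{prot} \cite[Lemma C.2]{AY} Given domains $K^-\subset\intt K$ and $K\subset K'$, and $\mu>0$, there is $b>0$ with the following property. If $K\subset D\subset K'$, if $H_q\ge\mu$ on $\partial D$, and if $S\subset D$ satisfies the maximum principle off $K^-$, then $d_q(S,\partial D)\ge4b$.
\item\label{Stern} \cite[Theorem 1.1]{St} If $\theta$ is a nonconstant harmonic map from a closed oriented 3-manifold to a circle, then
\[
 \int\Bigl(\frac{|\nabla d\theta|^2}{|d\theta|}+\Scal\,|d\theta|\Bigr)\le4\pi\int\chi(\theta^{-1}(s))\,ds .
\]
\item\label{slice} \cite[Theorem 1.23]{CN} For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Let $u:B_2(x)\to\R^2$ be a harmonic $\varepsilon'$-splitting map on a 4-manifold with $\Ric\ge0$, with $u(x)=0$. Then, for all $s\in B_1(0)$ outside a set of measure $\varepsilon$, all $y\in u^{-1}(s)\cap B_1(x)$ and all $\rho\le1$, the map $u$ composed with some invertible matrix is $\varepsilon$-splitting on $B_\rho(y)$.
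\item\label{GR} \cite{GR}, \cite[Corollary 6.9]{AY} Let $Z$ be a connected 2-complex with $H_2(Z)=0$. If $Z_0\subset Z$ is a finite connected subcomplex with $H_1(Z_0)=0$ and residually finite fundamental group, then $\pi_1(Z_0)\to\pi_1(Z)$ is injective.
\item\label{Sta} \cite{Sta}, \cite[Lemma 6.13]{AY} An epimorphism from a finitely generated free group to a group $G$ with $H_2(G)=0$ is an isomorphism if it is injective on $H_1$.
\end{enumerate}

\section{Outermost cuts in a neck}\label{sec:cuts}

Put $a_j=5j+5$ for $0\le j\le6$. The weight $\varphi$ makes weighted area grow along the neck. This produces cuts with $H_\varphi$ comparable to $\eta$, even when the neck is exactly cylindrical.

\begin{proposition}[Outermost cuts]\label{exist}
If $\eta\to0$ slowly enough, there are domains $K_0,\dots,K_6$, with boundaries $Y_j$ and exteriors $E_j$, having the following properties.
\begin{enumerate}
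\item $\{\tau\le a_j-o(1)\}\subset K_j\subset\{\tau\le a_j+o(1)\}$, and $H_\varphi=h_{a_j}$ on $Y_j$.
\item If $K_j\subset D\subset\{\tau\le40\}$ and $H_\varphi\le h_{a_j}$ on $\partial D$, then $D=K_j$.
\item For every $\xi\in W^{1,2}(Y_j)$,
\begin{equation}\label{stab}
 \int_{Y_j}\bigl(|A|^2+\Ric(\nu,\nu)\bigr)\xi^2\le\int_{Y_j}\bigl(2|\nabla\xi|^2+C\eta^2\xi^2\bigr).
\end{equation}
\item For every Lipschitz function $u\ge0$ on $E_j$ vanishing on $\{\tau\ge40\}$,
\begin{equation}\label{trace}
 \int_{Y_j}u\le2\int_{E_j}|\nabla u|.
\end{equation}
\item $\Area(Y_j)\le Cv$ and $\int_{Y_j}\partial_\nu t=(1+o(1))v$.
\end{enumerate}
\end{proposition}

An outermost cut minimizes only from the outside, so \eqref{trace} has no evident counterpart in $K_j$. The next estimate takes its place.

\begin{proposition}[Spectral gap]\label{gap}
The operator $\cL=\Delta_{Y_j}+\nabla\varphi\cdot\nabla$ on $Y_j$ has no eigenvalue $-\lambda$ with $\lambda\le\sqrt\eta$, apart from the simple eigenvalue given by the constants. In particular, $Y_j$ is connected and $K_j$ is a cut.
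\end{proposition}

The gap $\sqrt\eta$ is much larger than the error $\eta^2$ in \eqref{stab}. For $j<k$ put $W_{jk}=K_k\cap E_j$.

\begin{proposition}[Relative handles]\label{handles}
The cobordism $W_{jk}$ is built from $Y_j$ with handles of index at most two. Consequently $\pi_1(Y_k)\to\pi_1(W_{jk})$ is surjective.
\end{proposition}

\section{Homology of the exteriors}\label{sec:hom}

\begin{lemma}[Short loops go to infinity]\label{push}
Let $M$ be complete with $\Ric\ge0$, and let $Q\subset M$ be compact and nonempty. Let $\sigma$ be a ray with $d(\sigma(s),Q)\ge s+b$ for all $s\ge0$. Then every loop at $\sigma(0)$ of length less than $b$ is homotopic in $M\setminus Q$, with its basepoint sliding along $\sigma$, to loops outside any given compact set.
\end{lemma}

\begin{corollary}\label{H1}
For $j\le5$ we have $H_1(E_j)=0$. Hence \eqref{acyc} holds for $K_j$.
\end{corollary}

\begin{proof}
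By \eqref{MV}, the image of $H_1(Y_j)$ generates $H_1(E_j)$. By Proposition~\ref{handles}, so does the image of $H_1(Y_{j+1})$. Now $Y_{j+1}$ lies in a ball of radius $o(1)$ about $x_{a_{j+1}}$. Thus $H_1(E_j)$ is generated by loops of length $o(1)$ at this point. Lemma~\ref{push}, with $Q=K_j$ and $b=4$, moves them arbitrarily far out in $E_j$. There they are null-homologous in $E_j$.
\end{proof}

\section{Spherical homology of a cut}\label{sec:sph}

We need Stern's inequality for classes that may be irrational.

\begin{lemma}\label{stern}
Let $\omega\ne0$ be a harmonic one-form on a closed connected oriented 3-manifold $Y$. Suppose $\int_S*\omega=0$ for every embedded two-sphere $S$. Then
\[
 \int_Y\Bigl(\frac{|\nabla\omega|^2}{|\omega|}+\Scal_Y|\omega|\Bigr)\le0 .
\]
\end{lemma}

On a cut, this inequality and \eqref{stab} make $\omega$ almost parallel. We show that its harmonic extension to $K_j$ remains almost parallel through the neck, and therefore cannot become exact there.

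\begin{theorem}[Persistence of nonspherical classes]\label{persist}
Let $1\le j\le5$, and suppose that $H^1(K_j;\R)\to H^1(K_0;\R)$ is zero. Then $H_2(Y_j;\R)$ is spanned by embedded spheres. Consequently,
\[
 Y_j\cong X_j\,\#\,m_j(S^1\times S^2)
\]
for some integral homology sphere $X_j$ and some $m_j\ge0$.
\end{theorem}

The last assertion follows from the first, the prime decomposition, and the absence of torsion in $H_1(Y_j)$.

\section{From a neck to a solvable cut}\label{sec:solv}

There are two cases, according to whether $H^1(K_1;\R)\to H^1(K_0;\R)$ vanishes.

\subsection{A persistent class}
Such a class gives a cover with a second almost Euclidean direction. In dimension four this leaves no room for a free action of a perfect group. Fixed point arguments of a related kind appear in \cite{HH}.

\begin{lemma}[No perfect groups in codimension two]\label{perfect}
Let $N_i$ be 4-manifolds with $\Ric\ge0$, and let $B_{R_i}(y_i)\subset N_i$ be relatively compact, with $R_i\to\infty$. Suppose a finite perfect group $\Pi$ acts freely and isometrically on each $N_i$, with $\diam(\Pi y_i)\to0$. If there are $\Pi$-invariant harmonic $o(1)$-splitting maps $B_2(y_i)\to\R^2$, then $\Pi$ is trivial.
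\end{lemma}

\begin{proposition}\label{case1}
If $H^1(K_1;\R)\to H^1(K_0;\R)$ is nonzero, then the image of $\pi_1(Y_0)$ in $\pi_1(B_1(x_{a_0}))$ is solvable, of derived length at most $\ell_0$.
\end{proposition}

\subsection{No persistent class}

\begin{proposition}\label{case2}
If $H^1(K_1;\R)\to H^1(K_0;\R)$ is zero, then $\pi_1(W_{13})$ is free, and the image of $\pi_1(Y_2)$ in it is cyclic.
\end{proposition}

\begin{proof}
Theorem~\ref{persist} applies to $Y_1$ and $Y_3$. We first show that $X=X_3$ is $S^3$.

Give $Y_3$ a cell structure with one three-cell and with two-skeleton $Z_0\vee\bigvee(S^1\vee S^2)$, where $Z_0$ is an acyclic spine of punctured $X$. By Proposition~\ref{handles}, $W_{35}$ is obtained up to homotopy by attaching cells of dimension at most two. Delete the three-cell and the two-cells of the spheres. This leaves a 2-complex $Z$ with $\pi_1(Z)=\pi_1(W_{35})$.

Put $Z_1=Z_0\vee\bigvee S^1$. The boundary map $H_2(Z,Z_1)\to H_1(Z_1)$ is identified with $H_2(K_5,K_3)\to H_1(K_3)$. It is injective because $H_2(K_5)=0$. Since $H_2(Z_1)=0$, we get $H_2(Z)=0$. Three-manifold groups are residually finite by geometrization and \cite{He}. Hence \ref{GR} shows that $\pi_1(X)$ injects into $\pi_1(W_{35})$.

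The image of $\pi_1(X)$ lies in that of $\pi_1(W_{34})$, which is the image of $\pi_1(Y_4)$. We have $Y_4\subset B_{\varepsilon_0}(x_{a_4})$ and $B_1(x_{a_4})\subset W_{35}$. By \ref{KW}, the perfect group $\pi_1(X)$ is therefore virtually nilpotent. By geometrization, $X$ is $S^3$ or the Poincar\'e sphere, since flat and Nil 3-manifolds have solvable fundamental groups.

Attach two-handles to $K_3$ along the circle factors of $Y_3$. These circles form a basis of $H_1(K_3)$. The resulting smooth 4-manifold has boundary $X$ and has $H_1=H_2=0$, so it is spin with signature zero. Rokhlin's theorem excludes the Poincar\'e sphere. Thus $X=S^3$, and $\pi_1(Y_3)$ is free.

The map $\pi_1(Y_3)\to\pi_1(W_{13})$ is surjective. It is injective on $H_1$ because $H_1(Y_3)\cong H_1(K_3)$. By \eqref{MV} and $H_2(K_3)=0$, the group $H_2(W_{13})$ is generated by the image of $H_2(Y_1)$, hence by spheres. Hopf's sequence gives $H_2(\pi_1(W_{13}))=0$, and \ref{Sta} shows that $\pi_1(W_{13})$ is free. The image of $\pi_1(Y_2)$ is virtually nilpotent by \ref{KW}, so it is cyclic.
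\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuts}]
If no $\delta_0$ works, counterexamples form a sequence as in Section~\ref{necks}. Take $K=K_0$ in the case of Proposition~\ref{case1}, and $K=K_2$ in the case of Proposition~\ref{case2}. Property (1) holds by Proposition~\ref{exist}, and (2) by Corollary~\ref{H1}. Property (3) holds because $B_1(x_{a_0})$ and $W_{13}$ lie in $\{\tau>0\}$. This is a contradiction.
\end{proof}

\section{Cofinality and recognition}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a closed ball $Q$ about $p$. Let $O$ be the component of $M\setminus Q$ containing the end of $M$, and put $\Gamma=\pi_1(O)$. Theorem~\ref{cuts} gives cuts $K^n$, with boundaries $Y^n$ and exteriors $E^n$, at radii tending to infinity. Passing to a subsequence, we may assume that $Q$ is contained in the ball of half the first radius, and that $K^n$ is null-homotopic in $\intt K^{n+1}$. Let $B_n\subset\Gamma$ be the image of $\pi_1(Y^n)$, which is defined up to conjugacy.

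We claim that $B_n$ is conjugate into $[B_{n+1},B_{n+1}]$. Write $K,Y,E,B$ for the objects with index $n+1$, and let $\Lambda$ be the kernel of $\pi_1(Y)\to\Gamma$. Let $G_-$ and $G_+$ be the quotients of $\pi_1(K\cap O)$ and $\pi_1(E)$ by the normal closures of the images of $\Lambda$. Van Kampen's theorem gives
\[
 \Gamma=G_-*_BG_+ ,
\]
and $B$ injects into both factors.

We may take $B_n\subset G_-$. By Theorem~\ref{cuts}(1), $B_n$ is conjugate into a subgroup generated by loops at a point of $\gamma$ to which Lemma~\ref{push} applies. Hence $B_n$ is also conjugate into $G_+$. It thus fixes two distinct vertices of the Bass--Serre tree, and so it fixes an edge at the vertex $G_-$. After conjugating within $G_-$, we have $B_n\subset B$.

Let $\phi:B\to\Q/\Z$ be a homomorphism. Since $H_1(Y)\cong H_1(K)$, it extends to a class $\alpha\in H^1(K;\Q/\Z)$. This class vanishes on $\Lambda$, so it defines a homomorphism on $G_-$ which extends $\phi$. It vanishes on $B_n$ because $Y^n$ is null-homotopic in $K$. Thus every $\phi$ vanishes on $B_n$, which proves the claim.

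Iterating, $B_1$ is conjugate into the $\ell_0$-th derived subgroup of $B_{1+\ell_0}$, which is trivial. Since $M$ is simply connected, $\pi_1(E^1)$ is normally generated by the image of $\pi_1(Y^1)$. Every loop in $E^1$ is therefore null-homotopic in $M\setminus Q$. So $M$ is simply connected at infinity, and \cite[Corollary 1.2]{Fr} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If an asymptotic cone is $([0,\infty),0)$, then $\liminf\delta(r)=0$. Suppose that $M$ has linear volume growth. Being contractible, it is not the product of $\R$ with a compact manifold. By Sormani \cite{So0,So1}, the Busemann function of $\gamma$ is then an exhaustion whose level sets have sublinear diameter growth. Hence every asymptotic cone is $([0,\infty),0)$.
\end{proof}

\section{Conclusion}

The proof uses the Ricci bound to control the cohomology of a cut, and it needs no positive scalar curvature on the cut. A class that is not dual to spheres must persist through the neck. If no class persists, the smooth filling obstruction applies. If one does, the resulting cover excludes perfect groups.

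Together with \cite{AY}, this shows that a contractible 4-manifold with $\Ric\ge0$ which is not homeomorphic to $\R^4$ must have vanishing asymptotic volume ratio and $\liminf\delta(r)\ge\delta_0$. The general question is left open here.

\appendix

\section{Proofs of Section~\ref{sec:cuts}}

Write $w=e^\varphi$. For $3\le s\le48$ put $Z_s=\{\tau\le1\}\cup\{x\in\cN:t\le s\}$.

\subsection{Proof of Proposition~\ref{exist}}

\emph{Step 1: barriers.} For $a\in[4,46]$, let $\Omega_a$ minimize
\[
 \mathcal A_a(\Omega)=\int_{\partial^*\Omega}w-\int_\Omega wh_a
\]
among sets of finite perimeter with $\{\tau\le3\}\subset\Omega\subset\{\tau\le48\}$.

The flux of $\nabla t$ through $\partial Z_s$ is independent of $s$. By \eqref{t} and the coarea formula, it equals $(1+o(1))v$, and there is a regular value $s=a+o(1)$ with $\Area(\partial Z_s)\le(1+o(1))v$. Comparison with $Z_s$ bounds the perimeter of $\Omega_a$ by $Cv$. Since $\operatorname{div}(w\nabla t)=\eta w|\nabla t|^2$ for $t>2$, the divergence theorem and \eqref{t} give
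\begin{align*}
 0\ge\mathcal A_a(\Omega_a)-\mathcal A_a(Z_s)
 &\ge\int(1_{\Omega_a}-1_{Z_s})\,w(\eta-h_a)-o(v)\\
 &\ge\eta^2\int_{\Omega_a\triangle Z_s}w|t-a|-o(v).
\end{align*}
The errors are uniform in $a$ and in $\eta\le1/100$. Choose $\eta\to0$ so slowly that they are $o(\eta^2v)$. Then $\Vol(\Omega_a\triangle Z_s)=o(v)$.

Fix a small $\rho>0$, and suppose that $x$ lies in the support of $\Omega_a$ with $\tau(x)\ge a+2\rho$. Put $V(s)=\Vol(\Omega_a\cap B_s(x))$ for $s\le\rho$, so that $V=o(v)$. Removing $\Omega_a\cap B_s(x)$ is an admissible comparison. With the isoperimetric inequality, it gives
\[
 v^{1/4}V^{3/4}\le C(V'+V).
\]
Absorbing the last term and integrating, we get $V(\rho)\ge c\rho^4v$, a contradiction. The same argument applies to the complement in $\{\tau\le a-2\rho\}$. Hence $\partial\Omega_a\subset\{|\tau-a|\le o(1)\}$, uniformly in $a$. By interior regularity, $\partial\Omega_a$ is smooth and satisfies $H_\varphi=h_a$.

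\emph{Step 2: location of subsolutions.} Let $D$ be a domain with $\{\tau\le3\}\subset D\subset\{\tau\le45\}$ and $H_\varphi\le h_a$. We show that
\[
 m:=\max_D\tau\le a+o(1).
\]
We may assume $m\ge a$. For fixed small $\rho$ we have $D\subset\intt\Omega_{m+\rho}$. Join the two boundaries by a shortest geodesic of the metric $e^{2\varphi}g$, from $y\in\partial D$ to $y'$. Its $g$-length is at most $\rho+o(1)$, so $t(y)\ge m-o(1)$.

Parallel hypersurfaces for this metric move with normal speed $e^{-\varphi}$. The first variation of mean curvature and the identity
\begin{equation}\label{split}
 \nabla^2\varphi(\nu,\nu)=\Delta\varphi-\Delta_Y\varphi-H\varphi_\nu
\end{equation}
give, along this flow,
\[
 \frac{d}{ds}H_\varphi=e^{-\varphi}\bigl(\Delta\varphi-H\varphi_\nu-|A|^2-\Ric(\nu,\nu)\bigr)\le\tfrac34e^{-\varphi}\varphi_\nu^2\le C\eta^2 .
\]
Flow both boundaries to the midpoint of the geodesic. There the two hypersurfaces are smooth and touch, so
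\[
 h_{m+\rho}(y')\le h_a(y)+C\eta^2(\rho+o(1)).
\]
This says that $m-a\le C\rho+o(1)$. Since $\rho$ is arbitrary, the assertion follows.

\emph{Step 3: the cuts.} For $a=a_j$, apply \ref{Ei} with $k=e^{-\varphi/3}h_a$, $D_-=\Omega_{a-1}$ and $D_+=\Omega_{44}$. Call the resulting domain $K_j$. It contains $\Omega_a$, so Step~2 gives (1). Property (2) is part of \ref{Ei}.

The linearization of $H_\varphi-h_a$ under the normal variation $\zeta\nu$ is
\[
 -\cL\zeta-\bigl(|A|^2+\Ric(\nu,\nu)-\nabla^2\varphi(\nu,\nu)+\partial_\nu h_a\bigr)\zeta .
\]
If it had a negative eigenvalue on some component, a positive eigenfunction would produce an outward deformation contradicting (2). So it is nonnegative in $L^2(w\,dA)$. Substitute $\zeta=e^{-\varphi/2}\xi$, use \eqref{split}, and integrate by parts:
\begin{multline*}
 \int(|A|^2+\Ric(\nu,\nu))\xi^2\\
 \le\int|\nabla\xi|^2+\xi\nabla\xi\cdot\nabla\varphi+\bigl(\tfrac14|\nabla_Y\varphi|^2-H\varphi_\nu-\partial_\nu h_a\bigr)\xi^2 .
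\end{multline*}
Since $|H|\le C\eta$, this gives (3).

Next minimize $\mathcal A_a$ among sets between $K_j$ and $\Omega_{44}$. The minimizer has $C^{1,\alpha}$ boundary. It avoids the strict barrier $\partial\Omega_{44}$. By the strong maximum principle, each of its boundary components either is a component of $Y_j$ or is disjoint from $Y_j$. It is therefore a smooth solution of $H_\varphi=h_a$, and it equals $K_j$ by \ref{Ei}.

Compare $K_j$ with $K_j\cup\{u>s\}$ and integrate in $s$. As $h_a>0$, we obtain $\int_{Y_j}wu\le\int_{E_j}w|\nabla u|$, which gives (4). Taking $u$ to be a cutoff function of $\tau$ bounds the area. The flux statement in (5) follows from $\Delta t=0$.\qed

\subsection{Proof of Proposition~\ref{gap}}
Drop the index $j$.

\begin{lemma}\label{layer}
For fixed $0<\rho\le4$ and every Lipschitz function $u\ge0$,
\begin{align*}
 \int_{E\cap\{\tau<a+\rho\}}u&\le C\rho\Bigl(\int_Yu+\int_{E\cap\{\tau<a+\rho\}}|\nabla u|\Bigr),\\
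 \int_{K\cap\{\tau>a-\rho\}}u&\le C\rho\Bigl(\int_Yu+\int_{K\cap\cN}|\nabla u|\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
From a point of the first region, follow a minimizing geodesic toward $p$. It meets $Y$ within distance $2\rho$. In polar coordinates about $p$, Bishop's inequality shows that the volume density at each point of this segment is at least half its value at the starting point, because $r\to\infty$. Integrating the fundamental theorem of calculus along these segments gives the first inequality. For the second, use polar coordinates about $\gamma(2r)$.
\end{proof}

Suppose that $\cL f=-\lambda f$ with $0\le\lambda\le\sqrt\eta$, and that $\int_Ywf=0$ and $\int_Yf^2=v$. Choose a regular value $s\in(a+3,a+3.5)$ of $t$, and put $E'=Z_s\cap E$. Let $F$ be the harmonic extension of $f$ to $K$ and to $E'$, with $F=0$ on $\partial Z_s$. Let $\zeta=e^{2\varphi}\chi$, where $\chi$ is a function of $t$ in $\cN$ which equals $1$ on $Z_{a+2}$ and $0$ for $t\ge a+3$. Then $|\Delta\zeta|\le C\eta$ on $K$, and $|\Delta\zeta|\le C$ on $E'$.

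Let $D$ be $K$ or $E'$, with outward normal $n$ along $Y$. On $Y$,
\begin{equation}\label{bdry}
 \tfrac12\partial_n|\nabla F|^2=-F_n(\Delta_Yf+H_nF_n)+\nabla f\cdot\nabla F_n-A_n(\nabla f,\nabla f).
\end{equation}
Multiply Bochner's inequality by $\zeta$ and integrate by parts, first on $D$ and then on $Y$:
\begin{align*}
 \int_D\zeta|\nabla^2F|^2\le{}&\tfrac12\int_D|\nabla F|^2\Delta\zeta\\
 &-\int_Y\zeta\Bigl(2F_n\cL f+(H_n+\varphi_n)F_n^2+(A_n+\varphi_ng)(\nabla f,\nabla f)\Bigr).
\end{align*}
Add the two inequalities. The last terms cancel, while $H_n+\varphi_n$ equals $h_a$ for $K$ and $-h_a$ for $E'$.

Let $\alpha_K$ and $\alpha_E$ be the two $L^2(Y)$-norms of $F_n$. The Dirichlet energies of $F$ on $K$ and $E'$ are at most $\sqrt v\,\alpha_K$ and $\sqrt v\,\alpha_E$. Therefore
\[
 \int_{E'}\zeta|\nabla^2F|^2+\tfrac12\eta\,\alpha_K^2\le C\sqrt{\eta v}\,\alpha_K+C\sqrt v\,\alpha_E+C\eta\,\alpha_E^2 .
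\]
By Young's inequality, the terms involving $\alpha_K$ contribute at most $Cv$. On the other hand, \eqref{trace}, applied to $|\nabla F|^2$ times a cutoff supported in $\{\chi=1\}$, gives
\[
 \alpha_E^2\le\int_{E'}\zeta|\nabla^2F|^2+C\sqrt v\,\alpha_E .
\]
Since $\eta\to0$, we conclude that $\alpha_E^2\le Cv$. With Lemma~\ref{layer}, this yields
\[
 \int_{E'}(F^2+|\nabla F|^2)\le Cv .
\]

By the interior gradient estimate, $F$ converges locally uniformly over $(a,a+3)$ to a function of $\tau$. The limit is harmonic for Lebesgue measure, hence affine. Let $b$ be its value at $a$.

By Lemma~\ref{layer}, the integral of $(F-b)^2$ over $E\cap\{\tau<a+\rho'\}$ is at most $C\rho'v$ for each fixed $\rho'$. Letting $\rho'\to0$, we see that its integral over $E\cap\{\tau<a+\rho\}$ is at most $(C\rho^3+o(1))v$. Apply \eqref{trace} to $(F-b)^2$ times a cutoff of width $\rho$:
\[
 \int_Y(f-b)^2\le\bigl(C\rho^{3/2}+C\rho^2+o(1)\bigr)v .
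\]
Since $\rho$ is arbitrary, $\int_Y(f-b)^2=o(v)$. As $f$ has weighted mean zero, it follows that $\int_Yf^2=o(v)$. This contradicts the normalization.\qed

\subsection{Proof of Proposition~\ref{handles}}
This is a compact version of the hull argument in \cite[Appendix C]{AY}; see also \cite{HL}. It suffices to treat $K=K_j$ and $K'=K_{j+1}$. Put $k=e^{-\varphi/3}h_{a_j}$, so that $H_q=k$ on $\partial K$ and $H_q>k$ on $\partial K'$.

Let $K^-$ be obtained from $K$ by removing a collar so thin that all its levels are strictly mean convex for $q$. A sufficiently convex increasing function of the collar coordinate is strictly three-convex. The same holds near $\partial K'$. Regularized maxima preserve strict three-convexity.

Let $\mathcal P$ be the convex cone of smooth functions $u\ge0$ on $K'$ which vanish on $K^-$ and are strictly three-convex where they are positive. Let $S$ be their common zero set. A rapidly convergent sum gives $u_0\in\mathcal P$ with zero set exactly $S$. The collar of $\partial K'$ shows that $S\subset\intt K'$.

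We check that $S$ satisfies the maximum principle off $K^-$. Otherwise, after a small perturbation, there are a ball $U$ disjoint from $K^-$ and a strictly three-convex function $f$ on $\overline U$ such that $f>0$ at some point of $S\cap U$ and $f<0$ on $S\cap\partial U$. For small $\varepsilon$ and large $L$ we have $Lu_0-\varepsilon>f$ on $\partial U$. Take the regularized maximum of these two functions on $U$, and extend it by $Lu_0-\varepsilon$. Compose with a smooth convex function which vanishes on $(-\infty,0]$ and has positive derivative elsewhere. The result lies in $\mathcal P$ and is positive at a point of $S$, a contradiction.

We next show that $S=K^-$. Take $b$ from \ref{prot} with $\mu=\min_{K'}k$. Then $d_q(S,\partial K')\ge4b$. Choose a domain $D_0\supset K\cup S$ which agrees with $K$ outside the $b/2$-neighborhood of $S$. Choose a smooth $k'\ge k$ which equals $k$ outside the $b$-neighborhood of $S$ and satisfies $H_q\le k'$ on $\partial D_0$.

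By \ref{Ei}, with barriers $\Omega_{a_j-1}$ and $K'$, there is a domain $D$ with $D_0\subset D\subset\intt K'$ and $H_q=k'$. By \ref{prot}, $\partial D$ avoids the region where $k'\ne k$. Proposition~\ref{exist}(2) gives $D=K$, so $S\subset K$. The maximum principle, applied to the collar function of $K$, now gives $S=K^-$.

Thus $u_0$ is positive and strictly three-convex on $K'\setminus K^-$. Let $m>0$ be its minimum on $K'\setminus\intt K$. Near $\partial K^-$, take the regularized maximum of $u_0-m/2$ with a small multiple of a collar function vanishing on $\partial K^-$. Near $\partial K'$, take the regularized maximum with a steep collar function whose boundary value exceeds $\max u_0$. We obtain a strictly three-convex function on $K'\setminus\intt K^-$ whose minimum and maximum sets are the two boundary components, both regular levels. A $C^2$-small perturbation in the interior is Morse, and its indices are at most two. The dual handles have index at least two, which gives the surjectivity.\qed

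\section{Proofs of Section~\ref{sec:hom}}

\subsection{Proof of Lemma~\ref{push}}
Let $\ell<b$ be the length of the loop. Work in the universal cover of the relevant component of $M\setminus Q$. Let $\sigma_0,\sigma_1$ be the two lifts of $\sigma$ joined by a lift of the loop, and let $\rho$ be the pullback of $d(\cdot,Q)$. Put
\[
 d_k^s=d(\cdot,\sigma_k(s)),\qquad L_s=d(\sigma_0(s),\sigma_1(s))\le2s+\ell .
\]
Where $d_0^s+d_1^s\le2s+b$, we have
\[
 \rho\ge s+b-\min_kd_k^s\ge b/2 .
\]
This set is therefore compact, and each of its points is joined within it to both $\sigma_k(s)$ by minimizing geodesics. In particular, there is a minimizing geodesic from $\sigma_0(s)$ to $\sigma_1(s)$. Its projection is a loop in the required homotopy class.

Suppose that for all large $s$ these projections meet a fixed compact set. After applying deck transformations and passing to a subsequence, points on the geodesics converge to a point $x$. The functions $d_0^s+d_1^s-L_s$ converge to a function $e\ge0$ with $e(x)=0$.

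On the open set $\{e<b-\ell\}$ we have $\rho\ge b/2$. Laplacian comparison shows that $e$ is superharmonic there, because both distances tend to infinity. By the strong maximum principle, $\{e=0\}$ is open as well as closed, so it is the whole cover. This is impossible, since $\inf\rho=0$.\qed

\section{Proofs of Section~\ref{sec:sph}}

\subsection{Proof of Lemma~\ref{stern}}
Choose harmonic forms $\omega_n\to\omega$ with rational periods. Write $\omega_n=d\theta_n$ for circle-valued maps $\theta_n$, and put $\varepsilon_n=\sup|\omega_n-\omega|$. Let $U_n$ be the union of the spherical components of the regular levels of $\theta_n$. Each such sphere $S$ satisfies
\[
 0<\int_S|\omega_n|=\int_S*\omega_n=\int_S*(\omega_n-\omega)\le\varepsilon_n\Area(S).
\]
By the coarea formula, $\int_{U_n}|\omega_n|^2\le\varepsilon_n\int_{U_n}|\omega_n|$. Cauchy--Schwarz then gives $\int_{U_n}|\omega_n|\le\varepsilon_n\Vol Y$.

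Each $S$ has nonzero flux, so it is homologically nontrivial and has area at least some $c(Y)>0$. Only spheres contribute positively to the Euler characteristic. Therefore
\[
 \int\chi(\theta_n^{-1}(s))\,ds\le\frac2{c(Y)}\int_{U_n}|\omega_n|\longrightarrow0 .
\]
Now apply \ref{Stern} and Fatou's lemma.\qed

\subsection{Proof of Theorem~\ref{persist}}
Drop the index $j$. Suppose that embedded spheres do not span $H_2(Y;\R)$. Then there is a form $\omega$ as in Lemma~\ref{stern}.

\emph{Step 1: estimates on the cut.} Since $\Scal\ge\Ric(\nu,\nu)$, the Gauss equation gives
\[
 \Scal_Y\ge-|A|^2-\Ric(\nu,\nu).
\]
The function $f=|\omega|^{1/2}$ satisfies $|\nabla f|^2\le|\nabla\omega|^2/(4|\omega|)$. Lemma~\ref{stern} and \eqref{stab}, with $\xi=f$, therefore yield
\begin{equation}\label{onY}
 \int_Y\Bigl(\frac{|\nabla\omega|^2}{|\omega|}+|A|^2|\omega|\Bigr)\le C\eta^2\int_Y|\omega| .
\end{equation}

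\emph{Step 2: the harmonic extension.} By \eqref{acyc}, $\omega$ is the pullback of a closed form on $K$. Solving a Dirichlet problem, we choose this form $\Omega$ to be coclosed as well. Normalize so that
\begin{equation}\label{norm}
 \int_Y|\omega|+\int_{K\cap\cN}|\Omega|=v .
\end{equation}
Put $u=\Omega(\nu)$, $m=(|\omega|^2+\varepsilon^2)^{1/2}$ and $R=(|\Omega|^2+\varepsilon^2)^{1/2}$. On $Y$ we have $R^2=m^2+u^2$.

Bochner's formula and the refined Kato inequality $|\nabla|\Omega||^2\le\frac34|\nabla\Omega|^2$ give $\Delta R\ge|\nabla\Omega|^2/(4R)$. Locally $\Omega$ is the differential of a harmonic function whose restriction to $Y$ is harmonic. So \eqref{bdry} gives
\[
 \partial_\nu R-\varphi_\nu R=\frac{-h_au^2+\omega\cdot\nabla u-A(\omega,\omega)-\varphi_\nu m^2}{R}.
\]
For the second term, write
\[
 \frac{\omega\cdot\nabla u}{R}=\omega\cdot\nabla\arsinh\frac um+\frac{u\,\omega\cdot\nabla m}{mR}.
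\]
The last quotient is bounded by $|\nabla\omega|$. Since $\omega$ is coclosed,
\[
 \Bigl|\int_Yw\,\omega\cdot\nabla\arsinh\frac um\Bigr|
 \le C\eta\int_Ywm\arsinh\frac{|u|}m
 \le\int_Yw\Bigl(\frac\eta4\frac{u^2}R+C\eta m\Bigr).
\]
Here we used that, for each $\kappa>0$, $\arsinh s\le\kappa s^2/\sqrt{1+s^2}+C_\kappa$ for all $s\ge0$.

Now apply Green's identity
\[
 \int_Kw\Delta R=\int_Yw(\partial_\nu R-\varphi_\nu R)+\int_KR\,\Delta w .
\]
The function $\Delta w$ is $O(\eta)$ on $K$ and vanishes on $K\setminus\cN$. Let $\varepsilon\to0$, and use $h_a\ge\eta/2$, \eqref{onY} and \eqref{norm}:
\[
 \int_K\frac{|\nabla\Omega|^2}{|\Omega|}+\eta\int_Y\frac{u^2}{|\Omega|}\le C\eta v .
\]
In particular,
\begin{equation}\label{inK}
 \int_K\bigl|\nabla|\Omega|^{1/2}\bigr|^2=o(v),\qquad
 \int_{K\cap\cN}|\nabla\Omega|=o(v),\qquad
 \int_Y|\Omega|\le Cv .
\end{equation}

\emph{Step 3: the extension is small in the neck.} By hypothesis, $\Omega=d\theta$ on $K_0$. The mean value inequality bounds $|\nabla\theta|$ on $\{2\le\tau\le4\}$. After subtracting a constant, $\theta$ converges uniformly there to a function of $t$.

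Let $\chi(t)\ge0$ be a nonzero cutoff supported in $(2.5,3.5)$, and let $\beta$ be any smooth function. The form $\chi\beta'\,dt$ is the differential of a function compactly supported in $\intt K$. Hence $\int\chi\,\nabla\beta(t)\cdot\nabla\theta=0$, and so
\[
 \int\chi|\nabla\theta|^2=-\int(\theta-\beta(t))\,\nabla\chi\cdot\nabla\theta .
\]
Letting $\beta$ approximate the limit of $\theta$, we find that $\int\chi|\Omega|^2=o(v)$.

Apply the Poincar\'e inequality to $|\Omega|^{1/2}$ along a chain of balls. By \eqref{inK}, we obtain $\int_{\{0<\tau<a-\rho\}}|\Omega|=o(v)$ for each fixed $\rho>0$. By Lemma~\ref{layer} and \eqref{inK}, the rest of $K\cap\cN$ contributes at most $C\rho v$. Hence
\begin{equation}\label{small}
 \int_{K\cap\cN}|\Omega|=o(v),\qquad \int_Yf^2=(1-o(1))v .
\end{equation}

\emph{Step 4: contradiction.} By \eqref{onY} and Proposition~\ref{gap}, $\int_Y(f-\bar f)^2\le C\eta^{3/2}v$ for some constant $\bar f\ge0$. Since $\Area(Y)\le Cv$, \eqref{small} gives $\bar f^2\ge2c_0$ for a fixed $c_0>0$.

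Put $G=\min\{|\Omega|,c_0\}$. As $|\Omega|\ge f^2$ on $Y$, we have $G=c_0$ on $Y$ outside a set of area $o(v)$. Proposition~\ref{exist}(5) then gives
\[
 \int_YG\,\partial_\nu t=(c_0+o(1))v .
\]
Let $\chi_1(t)$ vanish for $t\le1$ and equal $1$ for $t\ge2$. Since $t$ is harmonic, the same integral equals $\int_{K\cap\cN}\nabla t\cdot\nabla(\chi_1G)$. This is $o(v)$ by \eqref{inK} and \eqref{small}, a contradiction.\qed

\section{Proofs of Section~\ref{sec:solv}}

\subsection{Proof of Lemma~\ref{perfect}}
Suppose that $\Pi\ne1$, and let $u_i$ be the splitting maps.

\emph{Step 1: a fixed point in a noncollapsed limit.} By the maximal function inequality, we may move $y_i$ by $o(1)$ so that $u_i$ is $o(1)$-splitting on every ball $B_\rho(y_i)$ with $\rho\le1$. Rescale so that $\diam(\Pi y_i)=1$. A subsequence converges equivariantly to $\R^2\times Z$, where $Z$ is an $\mathrm{RCD}(0,2)$ space \cite{CC96,Gi}. The group $\Pi$ acts trivially on $\R^2$, and acts on $Z$ through a nontrivial perfect quotient $\overline\Pi$.

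If $Z$ had dimension one, it would be a one-manifold, possibly with boundary \cite{KL}. Its finite isometry groups would then be solvable. So $Z$ has dimension two, and the convergence is noncollapsed. Thus $Z$ is an Alexandrov surface of nonnegative curvature \cite{LS}, and it has no boundary \cite[Section 6]{CC97}.

If $\overline\Pi$ acted freely, it would be a quotient of the fundamental group of the nonnegatively curved surface $Z/\overline\Pi$. That group is solvable. Hence some $\sigma\in\Pi$ acts nontrivially on $Z$ and fixes a point.

Blow up at this point and pass to a diagonal sequence. The new limit is $\R^2\times C$, where $C$ is a two-dimensional cone on which $\sigma$ acts nontrivially. It is not a reflection, since the noncollapsed limit of the manifolds $N_i/\langle\sigma\rangle$ has no boundary. So $\sigma$ is a rotation, fixing only the vertex $o$. We continue to write $u_i$ for the invariant $o(1)$-splitting maps, now based at points converging to $(0,o)$.

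\emph{Step 2: slicing.} Near a regular point of a noncollapsed limit, an almost splitting map to $\R^2$ can be completed to an almost splitting map to $\R^4$. By the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}, the completed map is a homeomorphism from a small ball onto a set containing a ball of comparable size.

Apply this at regular points tending slowly to $(0,o)$. It gives values $s_i\to0$ satisfying \ref{slice} with $\varepsilon\to0$, whose level sets contain points converging to $(0,o)$. Let $z_i$ minimize $d(z,\sigma z)$ on the part of $u_i^{-1}(s_i)$ in the closed ball of radius $1/2$. The minimum is positive and tends to zero, so $z_i\to(0,o)$.

Rescale at $z_i$ so that the minimum is $1$. By \ref{slice}, the limit is $\R^2\times Z'$, and suitable affine images of $u_i$ converge to the projection onto $\R^2$. By Bishop--Gromov comparison, the nonnegatively curved surface $Z'$ has quadratic area growth, so it is homeomorphic to a plane.

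By the Reifenberg theorem again, every regular point of $\{0\}\times Z'$ is a limit of points of $u_i^{-1}(s_i)$. Thus $\sigma$ moves every point of $Z'$ by at least $1$. But a homeomorphism of the plane of finite order has a fixed point. This is a contradiction.\qed

\subsection{Proof of Proposition~\ref{case1}}
Put $x=x_{a_0}$. By hypothesis and \eqref{acyc}, some class $\alpha\in H^1(K_1;\Z)$ is nonzero on $Y_0$. Choose $\varepsilon\to0$ so that $Y_0\subset B_\varepsilon(x)$ and $B_1(x)$ is $\varepsilon$-close to an interval.

Let $G$ and $G_0$ be the images of $\pi_1(B_{\varepsilon_0}(x))$ and $\pi_1(B_\varepsilon(x))$ in $\pi_1(B_1(x))$. The group $G_0$ is generated by loops of length at most $3\varepsilon$, and $\alpha$ is nonzero on one of them. Let $G_1\subset G$ be the normal nilpotent subgroup given by \ref{KW}. It suffices to prove that the image of $G_0$ in $G/G_1$ is solvable.

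Otherwise this image contains a nontrivial perfect subgroup $\Pi$. Its order is at most $C_0$, so we may take it to be the same group along the sequence. Let $\widehat N$ be the infinite cyclic cover of $B_{\varepsilon_0}(x)$ defined by $\alpha$. Let $N$ be the cover defined by the homomorphism to $(G/G_1)\times\Z$. Then $N\to\widehat N$ has degree at most $C_0$.

Each element of $\Pi$ is a product of boundedly many commutators of words of bounded length in the generators of $G_0$. The class $\alpha$ vanishes on such products. Hence $\Pi$ acts freely on $N$ by deck transformations over $\widehat N$, and the orbit of a lift of $x$ has diameter $O(\varepsilon)$.

Rescale distances by $\varepsilon^{-1/2}$. The base still converges to $\R$. Lifting a line shows that $\widehat N$ converges to a product $\R\times Z$, with the limit of the deck groups acting transitively on $Z$. Some deck transformation of infinite order has displacement $o(1)$, and its powers eventually leave every ball of fixed radius. So $Z$ is noncompact. Being homogeneous, it contains a line, and therefore it splits off another factor $\R$.

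Consequently $\widehat N$ carries harmonic $o(1)$-splitting maps to $\R^2$. Their pullbacks to $N$ are $\Pi$-invariant, and they remain $o(1)$-splitting because the degree is bounded. This contradicts Lemma~\ref{perfect}.\qed

\end{document}
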